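\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\fH{{\mathfrak H}}
\def\cA{{\mathcal A}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cutint{{\int \!\!\!\!\!\! -}}
\def\Dirac{{\partial\!\!\!/}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Twisted spectral triples and pairs of representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Connes and
Moscovici on finitely summable twisted spectral triples: the Chern
character is an ordinary cyclic cocycle, it computes the index pairing,
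and its two halves are adjoint up to sign when the twist comes from a
one-parameter group. Neither Fredholm modules nor their homotopies are
needed. We also derive the formula for the local cocycle of the circle
without heat kernels, under a weaker hypothesis on fixed points.
\end{abstract}

\maketitle

\section{Introduction}

In a twisted spectral triple $(\cA,\fH,D)$ one asks for the boundedness
of $Da-\sigma(a)D$, where $\sigma$ is an automorphism of $\cA$. Connes
and Moscovici \cite{CM} discovered that the twist does not reach cyclic
cohomology. Their result has three parts. A graded, finitely summable
triple gives two ordinary cyclic cocycles $\Phi^\pm$, whose difference
is its Chern character. These cocycles compute two index maps on
$K_0(\cA)$. Finally, when $\sigma$ is the value at $-i$ of a
one-parameter group, $[\Phi^-]=-[(\Phi^+)^*]$ in periodic cyclic
cohomology.

The proof in \cite{CM} builds two auxiliary Fredholm modules, and then a
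path of Fredholm modules. It applies to them three results of
\cite[Part I]{ncdg}: the construction of the character, the index
formula and homotopy invariance. Ponge and Wang \cite{PW} later proved
the cocycle property and the index formula directly, as part of a
detailed theory of the unbounded operators $\sigma(e)De$. We know of no
other proof of the third part.
\smallskip

In this note we prove all three parts from the definitions
(Propositions \ref{cocycle} and \ref{index}, Theorem \ref{main}), working
only with the two representations $a$ and $D^{-1}\sigma(a)D$. The first
part is a telescoping sum, and the second reduces to counting dimensions.
For the third, moving one factor $D^{-1}$ around a trace gives the
equality of cochains
$$
(\Phi^+)^*=-\Phi^-\circ\sigma^{-1}.
$$
It follows that $\Phi^-+(\Phi^+)^*$ is the Lie derivative of a cyclic
cocycle, and so has an explicit primitive. The remaining theorem of
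\cite{CM}, on the local cocycle of the circle, has a similar explanation.
That cocycle is a multiple of $\tau\circ\sigma^{-1/2}$, where $\tau$ is
the transverse fundamental cocycle (Theorem \ref{circle}).
\smallskip

The tools are classical, and what we offer is the shorter route. The
representation $D^{-1}\sigma(a)D$ is taken from \cite{CM}. The displayed
equality is implicit in the endpoints of the path used there, and appears
for projections in the proof of \cite[Lemma 3.8]{CM}. Two representations
that agree modulo an ideal form a quasihomomorphism in the sense of
Cuntz; for the associated cocycles see \cite{CC}, \cite{Nistor}. Lemma
\ref{pair} and the anticommuting operators in its proof come from Avron,
Seiler and Simon \cite{ASS}, and from Kalton \cite{Kalton} for
non-orthogonal idempotents. Lemma \ref{cartan} is a case of the Cartan
homotopy formula (cf.\ \cite{Rinehart}, \cite{ncdg}, \cite{Good}), which
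\cite{CM} also uses for the circle. We include proofs of both lemmas.

\section{Two guiding examples}

\subsection{Two points}\label{points}
Let $\cA=\C^2$, with $\sigma$ exchanging the coordinates. Let
$a=(a_1,a_2)$ act on $\fH=\C\oplus\C$ as the scalar $a_1$, and let $D$
exchange the two summands. Then $D^{-1}\sigma(a)D$ is the scalar $a_2$.
The operator $D$ has disappeared, and we are left with two ordinary
representations of $\cA$ to compare.

\subsection{The circle}\label{trans}
The type III example of \cite{CM} is the algebraic crossed product
$\cA=C^\infty(S^1)\rtimes\Gamma$, where $S^1=\R/\Z$ and $\Gamma$ is a
group of orientation preserving diffeomorphisms. It is spanned by
monomials $gU_\phi^*$, which act on $L^2(S^1)$ by
$\xi\mapsto g\,(\phi')^{1/2}\,\xi\circ\phi$. One takes
$$
\Dirac=\frac1i\frac{d}{dx},\qquad
\sigma_z(gU_\phi^*)=(\phi')^{iz}\,gU_\phi^*,\qquad
\sigma^s=\sigma_{-is},\qquad \sigma=\sigma^1 .
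$$
For $a=gU_\phi^*$, the half powers of $\sigma$ give the natural actions
on functions and on $1$-forms:
\begin{equation}\label{half}
\sigma^{-1/2}(a)\,\xi=g\;\xi\circ\phi,\qquad
\sigma^{1/2}(a)\,\xi=g\,\phi'\;\xi\circ\phi .
\end{equation}
Writing $d_\sigma a=\Dirac a-\sigma(a)\Dirac$, the chain rule therefore
gives the bounded operator
\begin{equation}\label{chain}
d_\sigma\big(\sigma^{-1/2}(a)\big)\,\xi=-i\,g'\;\xi\circ\phi .
\end{equation}

\section{The Chern character and its symmetry}

\subsection{Two representations}
Let $(\cA,\fH,D)$ be a graded $\sigma$-spectral triple. Thus $\cA$ acts
by bounded even operators on $\fH=\fH_+\oplus\fH_-$, the operator $D$ is
odd and self-adjoint, and each $a\in\cA$ preserves $\Dom D$ and has a
bounded twisted commutator $d_\sigma a=Da-\sigma(a)D$. We fix an even
integer $n$ and assume that $D$ is invertible, with $D^{-1}$ in the
Schatten class $\cL^{n+1}$. This holds under the hypothesis
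$D^{-1}\in\cL^{n,\infty}$ of \cite{CM}. Adjoining a unit if necessary, we
may suppose that $1\in\cA$ acts as the identity.

Define the bounded even operators
$$
q(a)=D^{-1}d_\sigma a\ \in\cL^{n+1},\qquad \rho(a)=a-q(a).
$$
On the dense subspace $\Dom D$ one has $\rho(a)=D^{-1}\sigma(a)D$, so
$\rho$ is a representation of $\cA$. As the difference of two
representations, $q$ obeys two Leibniz rules:
\begin{equation}\label{leibniz}
q(ab)=a\,q(b)+q(a)\,\rho(b)=\rho(a)\,q(b)+q(a)\,b .
\end{equation}

\subsection{The cocycle identity}
With $\Tr_\pm$ denoting the trace on $\fH_\pm$, put
$$
\Phi^\pm(a^0,\dots,a^n)=\Tr_\pm\big(q(a^0)\cdots q(a^n)\big).
$$
The product is of trace class by H\"older's inequality. The Chern
character of \cite{CM} is $\Phi_{D,\sigma}=\Phi^+-\Phi^-$. Since
$q(1)=0$, these cochains are \emph{normalized}: they vanish when one
argument is $1$.

\begin{prop}\label{cocycle}
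$\Phi^+$ and $\Phi^-$ are cyclic cocycles on $\cA$.
\end{prop}

\begin{proof}
Cyclicity is the trace property, as $n$ is even. Given
$a^0,\dots,a^{n+1}$, take the product $q(a^0)\cdots q(a^{n+1})$ and
replace the factor $q(a^j)$ by $a^j$ if $j$ is even, and by $\rho(a^j)$
if $j$ is odd. Let $t_j$ be the trace of the result on $\fH_\pm$, and set
$t_{n+2}=t_0$. In the $j$-th term of the Hochschild coboundary, use the
first rule in \eqref{leibniz} for even $j$ and the second for odd $j$.
This gives
$$
b\Phi^\pm(a^0,\dots,a^{n+1})=\sum_{j=0}^{n+1}(-1)^j\,(t_j+t_{j+1})=0 .
\qedhere
$$
\end{proof}

\subsection{The index formula}
We need one fact about pairs of idempotents.

\begin{lem}\label{pair}
Let $e,f$ be bounded idempotents on a Hilbert space $H$, with
$e-f\in\cL^{n+1}$ and $n$ even. Then $fe:eH\to fH$ is Fredholm, of index
$\Tr\,(e-f)^{n+1}$.
\end{lem}

\begin{proof}
The operators $T=e-f$ and $S=e+f-1$ satisfy
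$$
Se=fe=fS,\qquad Sf=eS,\qquad ST=-TS,\qquad S^2=1-T^2 .
$$
Since $T$ is compact, Riesz theory splits $H$ into the
finite-dimensional generalized kernel $K$ of $S^2$ and a closed subspace
$L$ on which $S^2$ is invertible. Both are invariant under $e$ and $f$,
because these commute with $S^2$.

On $L$, the invertible operator $S$ maps $eL$ onto $fL$, where it acts as
$fe$, and it conjugates $T^{n+1}$ to $-T^{n+1}$. So $L$ contributes
nothing to the index or to the trace. On $K$, the index is
$\dim eK-\dim fK=\Tr(T|_K)$. This equals $\Tr(T^{n+1}|_K)$, because the
eigenvalues of $T|_K$ are $\pm1$.
\end{proof}

We extend the triple to $M_N(\cA)$ by letting it act on $\fH^N$.

\begin{prop}\label{index}
For every idempotent $e\in M_N(\cA)$, the operator
$\rho(e)\,e:e\fH_\pm^N\to\rho(e)\fH_\pm^N$ is Fredholm. Its index defines
a homomorphism $\Index^\pm:K_0(\cA)\to\Z$, and
$$
\Index^\pm[e]=\Phi^\pm(e,\dots,e).
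$$
\end{prop}

\begin{proof}
Lemma \ref{pair} with $f=\rho(e)$ gives the Fredholm property and the
formula. The index is additive under direct sums. For invertible $u$, the
operator attached to $ueu^{-1}$ is identified, by means of $u$ and
$\rho(u)$, with $\rho(e)\rho(u)^{-1}u\,e$. This is a compact perturbation
of $\rho(e)e$, so the index depends only on $[e]$.
\end{proof}

\subsection{Adjoints}
From now on, as in \cite{CM}, the algebra and its action are involutive,
and $\sigma(a^*)=\sigma^{-1}(a)^*$. For a cochain $\varphi$ and an
automorphism $\alpha$, we write
\begin{align*}
\varphi^*(a^0,\dots,a^n)&=\overline{\varphi\big((a^n)^*,\dots,(a^0)^*\big)},\\
(\varphi\circ\alpha)(a^0,\dots,a^n)&=\varphi(\alpha a^0,\dots,\alpha a^n).
\end{align*}

\begin{prop}\label{adjoint}
One has $(\Phi^+)^*=-\Phi^-\circ\sigma^{-1}$.
\end{prop}

\begin{proof}
On $\Dom D$ one has
$d_\sigma(a^*)^*=aD-D\sigma^{-1}(a)=-d_\sigma(\sigma^{-1}a)$. Hence
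$q(a^*)^*=-d_\sigma(\sigma^{-1}a)\,D^{-1}$. With
$c^j=d_\sigma(\sigma^{-1}a^j)$, and since $n+1$ is odd,
\begin{align*}
(\Phi^+)^*(a^0,\dots,a^n)
&=-\Tr_+\big(c^0D^{-1}\cdots c^nD^{-1}\big)\\
&=-\Tr_-\big(D^{-1}c^0\cdots D^{-1}c^n\big).
\end{align*}
In the last step the final factor $D^{-1}$, which exchanges $\fH_+$ and
$\fH_-$, was moved to the front.
\end{proof}

Evaluating at $e^*$, for any idempotent $e$, we obtain
\begin{equation}\label{indadj}
\Index^+[e]=-\Index^-[\sigma^{-1}(e^*)].
\end{equation}
In particular $\Index^+[e]=-\Index^-[e]$ when $e^*=\sigma(e)$.

\subsection{One-parameter groups}
It remains to remove $\sigma^{-1}$ from Proposition \ref{adjoint}. Recall
from \cite[Part II]{ncdg} that $HP^*$ is the cohomology of finite sums of
cochains for the differential $b+B$. Here $B\psi$ is the sum, over the
cyclic permutations taken with their signs, of
$$
B_0\psi(a^0,\dots,a^m)=\psi(1,a^0,\dots,a^m)+(-1)^m\,\psi(a^0,\dots,a^m,1).
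$$
The Lie derivative along a derivation $\delta$ is
$$
\cL_\delta\varphi(a^0,\dots,a^m)=\sum_j\varphi(a^0,\dots,\delta a^j,\dots,a^m).
$$

\begin{lem}\label{cartan}
If $\varphi$ is a normalized cyclic $m$-cocycle, then
$\cL_\delta\varphi=(b+B)\psi$, where
$$
\psi(a^0,\dots,a^{m+1})=\varphi\big(a^0\,\delta(a^1),a^2,\dots,a^{m+1}\big).
$$
\end{lem}

\begin{proof}
Since $a^0a^1\delta(a^2)-a^0\delta(a^1a^2)=-a^0\delta(a^1)\,a^2$, we have
$$
b\psi(a^0,\dots,a^{m+2})=-\,b\varphi\big(a^0\delta(a^1),a^2,\dots,a^{m+2}\big)=0 .
$$
By normalization,
$B_0\psi(a^0,\dots,a^m)=\varphi(\delta a^0,a^1,\dots,a^m)$. As $\varphi$
is cyclic, the signed cyclic sum of this expression is
$\cL_\delta\varphi$.
\end{proof}

Now let $\cA$ be an involutive Banach algebra, with a strongly continuous
group $\{\sigma_t\}_{t\in\R}$ of isometric $*$-automorphisms. Let $\cO$
be the $*$-subalgebra of all $a$ for which $t\mapsto\sigma_t(a)$ extends
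to an entire function. It contains every subalgebra that $\sigma_{-i}$
maps onto itself. The hypothesis of \cite{CM} is
\begin{itemize}
\item[(1PG)] $\sigma=\sigma_{-i}$ on $\cO$.
\end{itemize}
We shall use $\sigma$ and $d_\sigma$ only on $\cO$.

The algebra $\cO$ is a Fr\'echet space for the seminorms
$\sup_{|z|\le r}\|\sigma_za\|$. Since $\sigma_w\sigma_z=\sigma_{w+z}$,
the map $z\mapsto\sigma_za$ is entire with values in $\cO$. Its
derivative is $\sigma_z\delta a$, where the derivation $\delta$ of $\cO$
is the generator of the group.

\begin{thm}\label{main}
Under {\rm (1PG)}, one has $[\Phi^-]=-[(\Phi^+)^*]$ in
$HP^{\rm ev}(\cO)$. More precisely,
$$
\Phi^-+(\Phi^+)^*=\cL_\delta\varphi,\qquad\text{where}\quad
\varphi=-i\int_0^1\Phi^-\circ\sigma_{it}\;dt .
$$
\end{thm}

\begin{proof}
An involutive representation of $\cA$ is continuous. So, for
$\xi,\eta\in\Dom D$, the number
$\langle(d_\sigma a)\xi,\eta\rangle=\langle a\xi,D\eta\rangle-\langle\sigma(a)D\xi,\eta\rangle$
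depends continuously on $a\in\cO$. By the closed graph theorem
$d_\sigma:\cO\to\cL(\fH)$ is continuous, and by H\"older's inequality so
is $\Phi^-$.

The integral therefore exists on each tuple of arguments and defines a
normalized cyclic cocycle. Moreover
$\frac{d}{dt}(\Phi^-\circ\sigma_{it})=i\,\cL_\delta(\Phi^-\circ\sigma_{it})$.
As $\sigma_i=\sigma^{-1}$, Proposition \ref{adjoint} gives
$$
\cL_\delta\varphi=\Phi^--\Phi^-\circ\sigma^{-1}=\Phi^-+(\Phi^+)^* .
$$
This is a coboundary by Lemma \ref{cartan}.
\end{proof}

\begin{rem}
The conclusion passes by restriction to any $*$-subalgebra of $\cO$.
Also, for an idempotent $e$ over $\cO$, the integer
$\Index^-[\sigma_{it}(e^*)]$ is continuous in $t$ by Proposition
\ref{index}, hence constant. So \eqref{indadj} becomes
$\Index^+[e]=-\Index^-[e^*]$, and the two indices of every projection are
opposite.
\end{rem}

\subsection{The local cocycle of the circle}
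We return to \S\ref{trans}, where the generator of $\sigma_t$ is
$\delta(gU_\phi^*)=i\log\phi'\cdot gU_\phi^*$. The local cochain of
\cite{CM} is
$$
\Psi_1(a,b)=\cutint\,a\;d_\sigma(\sigma^{-1}b)\,|\Dirac|^{-1},
$$
where we set $|\Dirac|^{-1}=0$ on constants and
$$
\cutint\,T|\Dirac|^{-1}=2\pi\lim_{s\to0^+}s\,\Tr\big(T|\Dirac|^{-1-s}\big).
$$
The limit is the residue at $s=0$ whenever the trace continues
meromorphically. The factor $2\pi$ reproduces the normalization
$\cutint\,h|\Dirac|^{-1}=2\int h\,dx$ of the computation in \cite{CM}.

The localization of this functional is obtained in \cite{CM} from heat
asymptotics at nondegenerate fixed points; see \cite{Perrot} for
nondegenerate fixed submanifolds. On the circle, Fourier series suffice.

\begin{lem}\label{local}
Let $T\xi=h\;\xi\circ\chi$, with $h$ continuous and $\chi$ any
diffeomorphism of $S^1$. Then
$\cutint\,T|\Dirac|^{-1}=2\int_{\Fix\chi}h\,dx$.
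\end{lem}

\begin{proof}
In the basis $e^{2\pi ikx}$ one finds
$$
2\pi s\,\Tr\big(T|\Dirac|^{-1-s}\big)=(2\pi)^{-s}\int h(x)\,Z_s(\chi(x)-x)\,dx,
$$
where $Z_s(\theta)=s\sum_{k\ne0}|k|^{-1-s}e^{2\pi ik\theta}$. As
$s\to0^+$, we have $|Z_s(\theta)|\le Z_s(0)=2s\,\zeta(1+s)\to2$. For
$\theta\notin\Z$ the partial sums of $\sum e^{2\pi ik\theta}$ are
bounded, so $Z_s(\theta)=O(s)$ by Abel summation. Now apply dominated
convergence.
\end{proof}

The transverse fundamental class \cite{transverse} is the class of the
normalized cyclic cocycle $\tau$ given by
$$
\tau(fU_\phi^*,gU_\psi^*)=\int f\,d(g\circ\phi)\quad\text{if }\psi=\phi^{-1},
$$
and by $0$ otherwise.

\begin{thm}\label{circle}
Suppose that $\Fix\chi$ has measure zero for every $\chi\ne1$ in
$\Gamma$, as is the case when fixed points are isolated. Then
$$
\Psi_1=-2i\;\tau\circ\sigma^{-1/2}=-2i\,\tau+\cL_\delta\tau .
$$
Hence $\Psi_1$ is a cyclic cocycle, and $[\Psi_1]=-2i\,[\tau]$ in
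$HP^{\rm odd}(\cA)$.
\end{thm}

\begin{proof}
Let $a=fU_\phi^*$ and $b=gU_\psi^*$. By \eqref{half} and \eqref{chain},
$$
\sigma^{1/2}(a)\;d_\sigma(\sigma^{-1/2}b)\,\xi=-i\,f\,(g\circ\phi)'\;\xi\circ\psi\circ\phi .
$$
Lemma \ref{local} then gives $\Psi_1\circ\sigma^{1/2}=-2i\,\tau$, which
is the first equality. Next, for $\psi=\phi^{-1}$ we have
$\psi'\circ\phi=1/\phi'$, so that
$$
\tau(\sigma_za,\sigma_zb)=\int f\,(\phi')^{iz}\,d\big((\phi')^{-iz}\,g\circ\phi\big).
$$
This is affine in $z$. Thus $\tau\circ\sigma_z=\tau+z\,\cL_\delta\tau$,
and $z=i/2$ gives the second equality. The equality of classes follows
from Lemma \ref{cartan}.
\end{proof}

\section{Further directions}

\subsection{Beyond one-parameter groups}
By Proposition \ref{adjoint}, the relation $[\Phi^-]=-[(\Phi^+)^*]$ holds
exactly when $[\Phi^-]$ is invariant under $\sigma$. This can fail. In
the example of \S\ref{points}, both $\Phi^-$ and $(\Phi^+)^*$ take the
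value $1$ on the projection $(1,0)$. Ponge and Wang \cite{PW} control the
index maps when $\sigma$ has a suitable square root, which they call the
ribbon condition. We do not know whether that condition implies the
invariance of $[\Phi^-]$.

\subsection{Large fixed point sets}
For arbitrary $\Gamma$, the proof of Theorem \ref{circle} gives
$$
(\Psi_1\circ\sigma^{1/2})(fU_\phi^*,gU_\psi^*)=-2i\int_{\Fix(\psi\circ\phi)}f\,d(g\circ\phi).
$$
It would be interesting to understand the contribution of the elements
other than the identity whose fixed point sets have positive measure.

\begin{thebibliography}{99}

\bibitem{ASS} {\sc J. Avron, R. Seiler, B. Simon}, The index of a pair of
projections, {\it J. Funct. Anal.} {\bf 120} (1994), 220--237.

\bibitem{ncdg} {\sc A. Connes}, Noncommutative differential geometry,
{\it Publ. Math. IH\'ES} {\bf 62} (1985), 257--360.

\bibitem{transverse} {\sc A. Connes}, Cyclic cohomology and the
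transverse fundamental class of a foliation, in {\it Geometric methods in
operator algebras} (Kyoto, 1983), Pitman Res. Notes Math. {\bf 123},
Longman, 1986, 52--144.

\bibitem{CC} {\sc A. Connes, J. Cuntz}, Quasi homomorphismes, cohomologie
cyclique et positivit\'e, {\it Commun. Math. Phys.} {\bf 114} (1988),
515--526.

\bibitem{CM} {\sc A. Connes, H. Moscovici}, Type III and spectral
triples, arXiv:math/0609703.

\bibitem{Good} {\sc T. Goodwillie}, Cyclic homology, derivations, and the
free loopspace, {\it Topology} {\bf 24} (1985), 187--215.

\bibitem{Kalton} {\sc N. J. Kalton}, A note on pairs of projections,
{\it Bol. Soc. Mat. Mexicana} (3) {\bf 3} (1997), 309--311.

\bibitem{Nistor} {\sc V. Nistor}, A bivariant Chern character for
$p$-summable quasihomomorphisms, {\it K-Theory} {\bf 5} (1991), 193--211.

\bibitem{Perrot} {\sc D. Perrot}, Local index theory for certain Fourier
integral operators on Lie groupoids, arXiv:1401.0225.

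\bibitem{PW} {\sc R. Ponge, H. Wang}, Index map, $\sigma$-connections,
and Connes--Chern character in the setting of twisted spectral triples,
{\it Kyoto J. Math.} {\bf 56} (2016), 347--399; arXiv:1310.6131.

\bibitem{Rinehart} {\sc G. Rinehart}, Differential forms on general
commutative algebras, {\it Trans. Amer. Math. Soc.} {\bf 108} (1963),
195--222.

\end{thebibliography}
\end{document}
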